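\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Weakly sequentially continuous embeddings and property (M).]{Weakly sequentially continuous embeddings, property (M) and Rosenthal's spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Banach space not containing $\ell_1$ admits a weakly sequentially continuous coarse (resp. uniform) embedding into $\ell_2$ if and only if it is isomorphic to a subspace of Rosenthal's space $X_p$, for some $p\in(1,2)$. This rests on a second characterization. A separable space not containing $\ell_1$ admits such an embedding into an $\ell_q$-sum of finite dimensional spaces, for some $q\in(1,\infty)$, if and only if it is reflexive and can be renormed to have Kalton's property (M). We also determine the possible values of $q$. Consequently, for $1<p\neq 2$, the space $L_p$ has no such embedding into any $\ell_q$.
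\end{abstract}

\maketitle

\section{Introduction.}

For a map $f:X\to Y$ between Banach spaces and $t\geq 0$, let
\begin{align*}
\omega_f(t)&=\sup\{\|f(x)-f(y)\|\mid \|x-y\|\leq t\},\\
\rho_f(t)&=\inf\{\|f(x)-f(y)\|\mid \|x-y\|\geq t\}.
\end{align*}
The map is \emph{coarse} if $\omega_f$ is finite, and it is a \emph{coarse embedding} if in addition $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if it is uniformly continuous and $\rho_f>0$ on $(0,\infty)$. A map which is an embedding in both senses is a \emph{strong embedding}. By theorems of I. Aharoni, B. Maurey and B. Mityagin \cite{AMM} and of N. L. Randrianarivony \cite{Ra}, a separable Banach space embeds uniformly, or coarsely, into $\ell_2$ exactly when it is linearly isomorphic to a subspace of $L_0=L_0[0,1]$.

B. M. Braga \cite{Br1} began the study of embeddings which are also weakly sequentially continuous (\emph{w.s.c.} for short). Here, a \emph{w.s.c. embedding} means a w.s.c. map which is a coarse embedding or a uniform embedding. Braga proved that if $X$ has a w.s.c. embedding into a $q$-asymptotically uniformly convex space, then $X$ has the \emph{$q$-co-Banach-Saks property} (see \cite{Br1}, Corollary 1.4). This means that, for some $c>0$, all spreading models of normalized weakly null sequences in $X$ satisfy $\|e_1+\ldots+e_k\|\geq ck^{1/q}$ for all $k$. He also gave w.s.c. strong embeddings $\ell_p\to\ell_q$ for $p<q$ (see \cite{Br1}, Theorem 1.8), and he raised the following question (see \cite{Br1}, Problem 5.3).

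\begin{problem}\label{Prob}
Suppose that $X$ embeds coarsely (resp. uniformly) into $Y$. When can the embedding be chosen to be w.s.c.?
\end{problem}

For $Y=c_0$, a space without $\ell_1$ which has a w.s.c. coarse embedding must embed linearly (see \cite{Br2}, Theorem 1.6). It is also known that $c_0$ and $L_1$ have no w.s.c. embedding into a separable dual (see \cite{BLPP}, Theorem 7.4). We are not aware of an earlier characterization for any infinite dimensional reflexive target. Our first theorem solves Problem \ref{Prob} for Hilbert space, among the spaces which do not contain $\ell_1$. This restriction is natural, because every continuous map on a Schur space is w.s.c.

\begin{thm}\label{ThmHilbert}
Let $X$ be a separable Banach space not containing $\ell_1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a w.s.c. embedding into $\ell_2$.
\item $X$ coarsely embeds into $\ell_2$, is reflexive, and has an equivalent norm with property (M).
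\item $X$ is isomorphic to a subspace of Rosenthal's space $X_p$, for some $p\in(1,2)$.
\item $X$ has a w.s.c. strong embedding into $\ell_2$.
\end{enumerate}
\end{thm}

The space $X_p$ is the closed span in $L_p$ of a suitable sequence of independent three-valued random variables (see Subsection \ref{SubRosenthal}). Following N. Kalton \cite{K93}, a Banach space has \emph{property (M)} if
\[\limsup_n\|v+u_n\|=\limsup_n\|v'+u_n\|\]
whenever $\|v\|=\|v'\|$ and $(u_n)_n$ is weakly null. For $q\in(1,\infty)$, every $\ell_q$-sum of finite dimensional spaces has property (M), and every such sum is isomorphic to a subspace of
\[W_q=\Big(\bigoplus_n\ell_\infty^n\Big)_{\ell_q}.\]
Our second theorem characterizes property (M), up to renorming, in nonlinear terms. It shows that property (M) is exactly what has to be added to Braga's necessary condition to make it sufficient.

\begin{thm}\label{ThmM}
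Let $X$ be a separable Banach space not containing $\ell_1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is reflexive and has an equivalent norm with property (M).
\item $X$ has a w.s.c. strong embedding into $W_q$, for some $q\in(1,\infty)$.
\item $X$ has a w.s.c. embedding into a reflexive space with property (M).
\end{enumerate}
Moreover, for a given $q\in(1,\infty)$, the space $X$ has a w.s.c. coarse (resp. uniform, strong) embedding into $W_q$ if and only if it satisfies (i) and has the $q$-co-Banach-Saks property.
\end{thm}

Property (M) was introduced to decide when the compact operators $\mathcal K(X)$ form an $M$-ideal in $\mathcal L(X)$. Theorem \ref{ThmM} gives a nonlinear answer to the isomorphic form of that question.

\begin{cor}\label{CorIdeal}
Let $X$ be a separable reflexive space with the compact approximation property. Then $X$ can be renormed so that $\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$ if and only if $X$ has a w.s.c. embedding into $W_q$, for some $q\in(1,\infty)$.
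\end{cor}

We can also say which subspaces of $L_p$ embed into the classical sequence spaces.

\begin{cor}\label{CorLp}
Let $p\in(1,\infty)\setminus\{2\}$ and let $X$ be a subspace of $L_p$. Then $X$ has a w.s.c. embedding into $\ell_q$ for some $q\in[1,\infty)$ if and only if
\begin{enumerate}[(i)]
\item for $p<2$, $X$ is isomorphic to a subspace of $X_r$, for some $r\in(1,2)$;
\item for $p>2$, $X$ is isomorphic to a subspace of $\ell_p\oplus\ell_2$.
\end{enumerate}
Neither $L_p$ nor $\ell_p(\ell_2)$ has a w.s.c. embedding into any $\ell_q$ or $W_q$.
\end{cor}

For $1<p<2$, the space $L_p$ strongly embeds into $\ell_2$ and has the $2$-co-Banach-Saks property. So the last assertion cannot be obtained from the obstruction in \cite{Br1}.

Several of our tools are adapted from the linear theory. The relation between property (M) and modular sequence spaces is due to Kalton \cite{K93} and was developed in \cite{KW} and \cite{ACK}. The norm in Proposition \ref{PropModular} is a version of his iterated norms. Lemma \ref{LemmaDec} is a variant of the blocking technique of W. Johnson and M. Zippin \cite{JZ}. Section \ref{SecHilbert} uses a change of density in the manner of Nikishin and Maurey, and a blocking of the Haar system as in \cite{JO}.

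Section \ref{SecBack} fixes notation. In Section \ref{SecRestr}, we show that a suitable limit of translates of a w.s.c. map is asymptotically additive, and we turn this limit into a norm with property (M). Section \ref{SecConstr} constructs the embeddings into $W_q$. Section \ref{SecHilbert} treats Hilbert space, and Section \ref{SecProb} records what is left open.

\section{Background.}\label{SecBack}

All Banach spaces are real, and $X$ is always separable and infinite dimensional (the results are trivial in finite dimensions). Its closed unit ball is $B_X$. Uniformly continuous maps on $X$ are coarse. A w.s.c. map on $X$ has separable range, so all target spaces may be assumed separable.

\subsection{Separated sequences.}\label{SubSep}
Let $D$ be a countable additive subgroup of $X$, and let $K_1\supset K_2\supset\ldots$ be weakly compact subsets of $B_X$ with intersection $\{0\}$. Notice that if $u_m\in K_m$ for all $m$, then $(u_m)_m$ is weakly null. Fix finite sets $0\in D_1\subset D_2\subset\ldots$ with union $D\cap B_X$.

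Given integers $m_1<m_2<\ldots$, we call $(h_1,\ldots,h_k)$ \emph{separated} if there are $1\leq n_0<n_1<\ldots<n_k$ so that
\[h_j\in D_{n_j}\cap K_{m_{n_{j-1}}},\quad\text{for all } j\leq k.\]
Subsequences of separated sequences are separated.

When $X$ is reflexive, we always make the following choice. Fix a Markushevich basis $(e_i,e_i^*)_i$ of $X$. Then $(e^*_i,e_i)_i$ is a Markushevich basis of $X^*$. Coordinates and supports refer to this basis, and \emph{finitely supported} means lying in $\mathrm{span}(e_i)_i$. Put
\[X_{\leq m}=\mathrm{span}(e_i)_{i\leq m},\qquad X_{>m}=\bigcap_{i\leq m}\ker e_i^*,\qquad K_m=B_{X_{>m}},\]
and let $D$ be the rational span of $(e_i)_i$. The set $D\cap X_{>m}$ is dense in $X_{>m}$.

\begin{lemma}\label{LemmaDec}
Let $X$ be reflexive and let $(m_n)_n$ be given. There are integers $1=k_{-1}=k_0<k_1<k_2<\ldots$ with the following property, where $b_j=m_{k_j}$. Every $x\in X_{>b_0}$ with $\|x\|\leq 1/4$ is the sum of a weakly convergent series $\sum_{j\geq1}(h_j+r_j)$ such that
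\begin{enumerate}[(i)]
\item $h_j$ and $r_j$ are supported in $(b_{j-2},b_j]$, $h_j\in D_{k_j}$ and $\|r_j\|\leq 2^{-j-3}$;
\item for all $J$, the sequence $(h_1,\ldots,h_J)$ is separated and $\|h_1+\ldots+h_J\|\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_j=2^{-j-3}$ and $c_j=1/4+\eps_1+\ldots+\eps_j<3/8$. Suppose that $k_{j-1}$ has been chosen. There are finitely many pairs $(n,a)$ in which $n\leq k_{j-1}$ and $a$ is a sum of $j-1$ elements of $D_{k_{j-1}}$ with $\|a\|\leq c_{j-1}$. For such a pair, the set
\[L(n,a)=\{y\in X_{>m_n}\mid \|a+y\|\leq c_{j-1}\}\]
is weakly compact.

Given $y\in L(n,a)$, pick $h\in D\cap X_{>m_n}$ with $\|y-h\|<\eps_j$. Then $\|a+h\|\leq c_j$ and $\|h\|\leq 1$, so $h\in D_{n'}$ for some $n'>k_{j-1}$. For $b\geq m_{n'}$ large enough, $h\in X_{\leq b}$ and $y$ belongs to
\[h+\{r\in X_{>m_n}\cap X_{\leq b}\mid \|r\|<\eps_j\}+X_{>m_{n'}}.\]
This set is relatively weakly open in $X_{>m_n}$. Cover each $L(n,a)$ by finitely many such sets. Choose $k_j>k_{j-1}$ so that $k_j\geq n'$ and $m_{k_j}\geq b$ for all the sets used.

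Given $x$, let $n_0=1$, $a_0=0$ and $y_0=x$. If $y_{j-1}\in L(n_{j-1},a_{j-1})$, the cover gives $n_j\in(k_{j-1},k_j]$ and a decomposition $y_{j-1}=h_j+r_j+y_j$ with $y_j\in X_{>m_{n_j}}$. Let $a_j=a_{j-1}+h_j$. Then $\|a_j\|\leq c_j$ and $a_j+y_j=x-r_1-\ldots-r_j$, so $y_j\in L(n_j,a_j)$ and we may continue. Since $y_j\in K_{m_{n_j}}$, the sequence $(y_j)_j$ is weakly null.
\end{proof}

\subsection{Modulars.}
Let $X$ be reflexive, with a fixed Markushevich basis.

\begin{defi}
A \emph{modular} on $X$ is a function $\Theta=\sum_iM_i:X\to[0,\infty]$ with the following properties. Each $M_i:X\to[0,\infty)$ is even and convex, vanishes at $0$, and depends only on the coordinates in a finite set $I_i$, where $\min I_i\to\infty$. Moreover, for some $C\geq 1$,
\begin{equation}\label{EqMod}
\Theta\leq 1\text{ on }B_X\qquad\text{and}\qquad\|x\|\leq C(1+\Theta(x))\text{ for all }x\in X.
\end{equation}
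\end{defi}

Finitely supported vectors are \emph{distant} if no $I_i$ meets the supports of two of them. For distant vectors $u_l$ and scalars $t_l$, we have
\[\Theta\Big(\sum_l t_lu_l\Big)=\sum_l\Theta(|t_l|u_l).\]
A \emph{tail sequence} is a bounded sequence of finitely supported vectors which lies eventually in each $X_{>m}$. Tail sequences are weakly null, and their late terms are distant from any given finitely supported vector.

The next lemma passes from inequalities along tail sequences to inequalities on the whole space.

\begin{lemma}\label{LemmaTransfer}
Let $\Lambda:X\to[0,\infty)$ and $K>0$. Suppose that $\limsup_k(\Lambda(u_k)-K\Theta(u_k))\leq 0$ for every tail sequence $(u_k)_k$ in $B_X$. If $(m_n)_n$ grows fast enough, then the decompositions of Lemma \ref{LemmaDec} satisfy $\sum_j\Lambda(h_j)\leq K+1$.
\end{lemma}

\begin{proof}
Take $m_n$ so large that every $u\in D\cap K_{m_n}$ is distant from each element of $D_n$ and satisfies $\Lambda(u)\leq K\Theta(u)+2^{-n}$. The vectors $h_j$ are then distant, so $\sum_{j\leq J}\Theta(h_j)=\Theta(h_1+\ldots+h_J)\leq1$ for all $J$.
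\end{proof}

\subsection{Rosenthal's spaces.}\label{SubRosenthal}
For $1<p<2$, let $\Phi_p(t)=(1+t^2)^{p/2}-1$. This function is convex and equivalent to $\min\{t^2,|t|^p\}$. It satisfies $\Phi_p(t)\leq|t|^p$, and $\Phi_p(\lambda t)\leq\lambda^2\Phi_p(t)$ for $\lambda\geq1$.

Let $w=(w_i)_i$ list each of the numbers $2^{-n}$, $n\geq0$, infinitely often. We let $X_p$ be the space of real sequences $a$ for which
\[\|a\|=\inf\Big\{\lambda>0\ \Big|\ \sum_iw_i\Phi_p(a_i/\lambda)\leq1\Big\}\]
is finite. Up to an equivalent norm, this is $L_p(w)+L_2(w)$, the dual of $L_{p'}(w)\cap L_2(w)$, where $1/p+1/p'=1$. So it is the space $X_p$ of H. Rosenthal \cite{Ro}.

\section{Restrictions imposed by weakly sequentially continuous embeddings.}\label{SecRestr}

In the next two lemmas, $D$ and $(K_m)_m$ are as at the start of Subsection \ref{SubSep}, and $X$ need not be reflexive.

\begin{lemma}\label{LemmaAdd}
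Let $f$ be a w.s.c. coarse map from $X$ into a reflexive space $Y$. There exists $g:D\to Y$ with $g(0)=0$ so that
\begin{enumerate}[(i)]
\item $\rho_f(\|a-a'\|)\leq\|g(a)-g(a')\|\leq\omega_f(\|a-a'\|)$, for all $a,a'\in D$;
\item if $a\in D$ and $u_m\in D\cap K_m$ for all $m$, then $(g(u_m))_m$ is weakly null and
\[\lim_m\|g(a+u_m)-g(a)-g(u_m)\|=0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, a subset of $X$ is called open if its complement is weakly sequentially closed. These sets form a topology. If $V$ is open, let
\[V^m=\{z\in X\mid z+K_m\subset V\}.\]
Since $K_m$ is weakly sequentially compact, $V^m$ is open. Also $V=\bigcup_mV^m$, because every sequence with $u_m\in K_m$ is weakly null.

For $a\in D$, let $\Delta_a(z)=f(z+a)-f(z)$. This map is bounded, and it is continuous from our topology to the weak topology of $Y$. Every nonempty bounded subset of a reflexive space has nonempty relatively weakly open subsets of arbitrarily small diameter. Hence every nonempty open subset of $X$ has nonempty open subsets on which $\Delta_a$ has arbitrarily small oscillation in norm.

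Write $D=\{a_1,a_2,\ldots\}$ and let $(y_i^*)_i$ be dense in $Y^*$. Let $U_0=X$. Given a nonempty open set $U_{n-1}$, choose a nonempty open $V_n\subset U_{n-1}$ on which $\Delta_{a_i}$ and $y_i^*\circ f$ have oscillation at most $1/n$, for all $i\leq n$. Then choose $l_n$ so that $U_n=V_n^{l_n}$ is nonempty, and pick $z_n\in U_n$.

For each $a\in D$, the limit $g(a)=\lim_n\Delta_a(z_n)$ exists in norm, and (i) is clear. Let $u\in D\cap K_{l_n}$ and $i\leq n\leq N$. Both $z_N$ and $z_N+u$ lie in $V_n$, and
\[\Delta_{a_i}(z_N+u)=\Delta_{a_i+u}(z_N)-\Delta_u(z_N).\]
Letting $N\to\infty$, we obtain
\[\|g(a_i+u)-g(u)-g(a_i)\|\leq1/n\quad\text{and}\quad|y_i^*(g(u))|\leq 1/n.\]
As $\|g(u)\|\leq\omega_f(1)$, this gives (ii).
\end{proof}

\begin{lemma}\label{LemmaGauge}
Suppose that $X$ has a w.s.c. embedding into a reflexive space $Y$ with property (M). There are integers $(m_n)_n$, a constant $R\geq 1$ and a function $\Psi:D\cap B_X\to[0,1]$ with $\Psi(0)=0$, so that every separated sequence $(h_1,\ldots,h_k)$ satisfies the following.
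\begin{enumerate}[(i)]
\item If $\|h_1+\ldots+h_j\|\leq1$ for all $j\leq k$, then $\sum_j\Psi(h_j)\leq1$.
\item $\|\sum_jh_j\|\leq R\big(1+\sum_j\Psi(h_j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether the embedding $f$ is coarse or uniform, we may rescale its domain and range so that $\omega_f(1)\leq1/2$ and $\rho_f(R_0)\geq3$ for some $R_0>0$. Let $g$ be given by Lemma \ref{LemmaAdd}. Fix a unit vector $y_0\in Y$ and set
\[\Psi(h)=\max\{\|y_0+g(h)\|-1,\,0\}.\]
Let $\eps_n=2^{-n-2}$. By Lemma \ref{LemmaAdd}(ii) and property (M), we can choose $m_n$ so that
\[\Big|\,\|g(a+u)\|-\big\|\,\|g(a)\|y_0+g(u)\big\|\,\Big|\leq\eps_n\quad\text{and}\quad\|y_0+g(u)\|\geq1-\eps_n\]
whenever $u\in D\cap K_{m_n}$ and $a$ is a sum of at most $n$ elements of $D_n$.

Let $(h_j)_{j\leq k}$ be separated, with indices $(n_j)_j$, and put $s_j=\|g(h_1+\ldots+h_j)\|$, so that $s_0=0$. The function $s\mapsto\|sy_0+g(h_j)\|-s$ is nonincreasing. Therefore
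\begin{align*}
s_j-s_{j-1}&\geq\Psi(h_j)-2\eps_{n_{j-1}}&&\text{if }s_{j-1}\leq1,\\
s_j-s_{j-1}&\leq\Psi(h_j)+\eps_{n_{j-1}}&&\text{if }s_{j-1}\geq1.
\end{align*}
Under the hypothesis of (i), all $s_j$ are at most $1/2$, and (i) follows by summing the first inequality.

Suppose now that $\sum_j\Psi(h_j)\leq1$. If $s_{j-1}\leq 1$, then $s_j\leq3/2$. So the second inequality gives $s_k\leq3/2+1+1/4<3$, and thus $\|\sum_jh_j\|\leq R_0$. In general, cut the sequence into consecutive groups, closing a group as soon as the sum of $\Psi$ over it exceeds $1$. There are at most $1+\sum_j\Psi(h_j)$ groups, and the sum of each has norm at most $R_0+1$. This proves (ii) with $R=R_0+1$.
\end{proof}

\begin{prop}\label{PropRefl}
Suppose that $X$ does not contain $\ell_1$ and has a w.s.c. embedding into a reflexive space with property (M). Then $X$ is reflexive.
\end{prop}

\begin{proof}
A space with the alternating Banach-Saks property which coarsely or uniformly embeds into a reflexive space is reflexive (see \cite{K07}, Corollary 4.3 and Theorem 4.5). A space without that property has an $\ell_1$ spreading model \cite{Be}. So, if $X$ is not reflexive, Rosenthal's $\ell_1$ theorem and a passage to differences give $c>0$ and a weakly null $2$-basic sequence $(u_n)_n$ in $B_X$ such that
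\[\|u_{n_1}+\ldots+u_{n_k}\|\geq ck\quad\text{whenever }k\leq n_1<\ldots<n_k.\]
Apply Lemma \ref{LemmaGauge} to the rational span $D$ of $(u_n)_n$ and the sets $K_m=\{tu_n\mid|t|\leq1,\ n\geq m\}$.

Let $t\in[0,1]$ be rational and $\psi(t)=\liminf_n\Psi(tu_n)$. Applying Lemma \ref{LemmaGauge}(ii) to $k$ suitable vectors $tu_n$ gives $ckt\leq R(1+k\psi(t))$ for all $k$. Hence $\psi(t)\geq ct/R$.

Let $G_j=2^{-j-2}\Z\cap[0,1]$. We can now choose a subsequence $(v_j)_j$ of $(u_n)_n$ so that, for all choices of $t_j\in G_j$, the sequences $(t_jv_j)_{j\leq k}$ are separated and $\Psi(t_jv_j)\geq ct_j/(2R)$.

Suppose that $s_j\in[0,1]$ and $\|\sum_{j\leq k}s_jv_j\|\leq1/4$. Round each $s_j$ up to $t_j\in G_j$. All partial sums of $\sum_j t_jv_j$ lie in $B_X$, so Lemma \ref{LemmaGauge}(i) gives $\sum_js_j\leq2R/c$. However, by Mazur's theorem, $(v_j)_j$ has successive convex blocks whose norms add up to less than $1/4$. Adding more than $2R/c$ of them gives a contradiction.
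\end{proof}

The function $\Psi$ need not be convex or continuous. We obtain a convex function by taking conjugates.

\begin{prop}\label{PropModular}
Let $X$ be reflexive, with any Markushevich basis. Suppose that $X$ has a w.s.c. embedding into a reflexive space with property (M). Then $X$ has a modular and an equivalent norm with property (M).
\end{prop}

\begin{proof}
It is enough to prove both conclusions for $X^*$. Indeed, the identity is then a w.s.c. embedding of $X^*$ into a reflexive space with property (M), and the same argument applied to $X^*$ gives both conclusions for $X^{**}=X$.

Take $(m_n)_n$, $R$ and $\Psi$ from Lemma \ref{LemmaGauge}, and then $(k_j)_j$ and $(b_j)_j$ from Lemma \ref{LemmaDec}. For $j\geq1$, let $A_j=D_{k_j}\cap X_{>b_{j-2}}$. This is a finite set containing $0$. For $z\in X^*$, define
\[M_0(z)=\|z|_{X_{\leq b_0}}\|,\qquad M_j(z)=\max_{h\in A_j}\big(|z(h)|-\Psi(h)\big),\qquad\Theta=\sum_{j\geq0}M_j.\]
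Each $M_j$ is nonnegative, even and convex, and vanishes at $0$. It depends on finitely many coordinates $z(e_i)$, all with $i>b_{j-2}$ if $j\geq1$.

Let $z'$ be the restriction of $z$ to $X_{>b_0}$. If $x$ is decomposed as in Lemma \ref{LemmaDec}, then $h_j\in A_j$ and $\sum_j\Psi(h_j)\leq1$. So
\[z(x)\leq\sum_{j\geq1}M_j(z)+1+\|z'\|/8.\]
Taking the supremum over $x$ gives $\|z'\|\leq8(1+\sum_{j\geq1}M_j(z))$. Hence $\|z\|\leq C(1+\Theta(z))$, for some constant $C$.

Next, let $\|z\|\leq1/R$, and for $1\leq j\leq J$ let $h_j\in A_j$ attain the maximum defining $M_j(z)$. Divide the indices into four classes, according to the parity of $j$ and the sign of $z(h_j)$. Each class gives a separated sequence, since $h_j\in D_{k_j}\cap K_{m_{k_{j-2}}}$. By Lemma \ref{LemmaGauge}(ii),
\[\sum_j|z(h_j)|\leq4+\sum_j\Psi(h_j).\]
Thus $\Theta(z)\leq5$. It follows that $z\mapsto\Theta(z/R)/5$ is a modular on $X^*$.

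To construct the norm, define seminorms on $X^*$ by $N_0=M_0$ and
\[N_j(z)=\max_{h\in A_j}\big((1-\Psi(h))N_{j-1}(z)+|z(h)|\big).\]
They increase with $j$; let $N=\lim_jN_j$. The increment
\[N_j(z)-N_{j-1}(z)=\max_{h\in A_j}\big(|z(h)|-\Psi(h)N_{j-1}(z)\big)\]
is always at most $\|z\|$. It is at least $M_j(z)$ if $N_{j-1}(z)\leq1$, and at most $M_j(z)$ if $N_{j-1}(z)\geq1$. So $N(z)\leq1$ implies $\Theta(z)\leq1$ and $\|z\|\leq 2C$, while $\|z\|\leq1/R$ implies $N(z)\leq7$. Therefore $N$ is an equivalent norm.

Let $v,v'\in\mathrm{span}(e_i^*)_i$ satisfy $N(v)=N(v')$. Choose $J$ so that $v$ and $v'$ vanish on $A_j$ for all $j>J$. If $u\in X^*$ vanishes on $X_{\leq b_0}\cup A_1\cup\ldots\cup A_J$, then
\[N_J(v+u)=N(v)=N(v')=N_J(v'+u).\]
The later steps of the recursion are the same for $v+u$ and $v'+u$, so $N(v+u)=N(v'+u)$. These vectors $u$ form a closed subspace of finite codimension, and the distance from a weakly null sequence to this subspace tends to $0$. Since $\mathrm{span}(e_i^*)_i$ is dense, $N$ has property (M).
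\end{proof}

\section{Construction of weakly sequentially continuous embeddings.}\label{SecConstr}

Until the end of the proof of Proposition \ref{PropEmb}, $X$ is a reflexive space with a modular $\Theta=\sum_iM_i$, and $C$ is the constant in \eqref{EqMod}. We begin with two power estimates for $\Theta$.

\begin{lemma}\label{LemmaPower}
\begin{enumerate}[(i)]
\item There are $q\in(1,\infty)$ and $c>0$ so that
\begin{equation}\label{EqLower}
\lim_k\Theta(su_k)\geq cs^q\min\{1,\lim_k\Theta(u_k)\}
\end{equation}
for all $s\in(0,1]$ and all tail sequences for which these limits exist in $[0,\infty]$. One may take any $q$ for which $X$ has the $q$-co-Banach-Saks property.
\item There are $r>1$ and $K>0$ so that $\limsup_k(\Theta(su_k)-Ks^r\Theta(u_k))\leq0$, for all $s\in(0,1]$ and all tail sequences in $B_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences whenever we need a limit to exist. Given a tail sequence $(u_k)_k$ and $n\in\N$, let $w_k$ be a sum of $n$ distant terms $u_l$ with $l\geq k$. We call $(w_k)_k$ an $n$-fold sum. It is a tail sequence, and $\lim_k\Theta(tw_k)=n\lim_k\Theta(tu_k)$ whenever the latter limit exists.

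(i) Let $\delta(s)$ be the infimum of $\liminf_k\Theta(sw_k)$ over all normalized tail sequences $(w_k)_k$. Suppose that $\alpha=\min\{1,\lim_k\Theta(u_k)\}>0$, and choose $n$ with $1<n\alpha\leq2$. By \eqref{EqMod}, the terms of an $n$-fold sum eventually have norm greater than $1$. Hence
\begin{equation}\label{EqDelta}
\lim_k\Theta(su_k)\geq\delta(s)/n\geq\delta(s)\alpha/2.
\end{equation}

If $\delta(1/2)=0$, there are distant unit vectors $w_k$ with $\sum_k\Theta(w_k/2)\leq1$. Then all finite sums $\sum_k\pm w_k$ have norm at most $4C$, which is impossible in a space without $c_0$. So $\delta(1/2)>0$. Iterating \eqref{EqDelta} with $s=1/2$, and using that $\Theta(su)$ is nondecreasing in $s$, we obtain \eqref{EqLower} for some $q$.

Suppose that $X$ has the $q$-co-Banach-Saks property with constant $c_0$. Applying \eqref{EqMod} to $n$-fold sums of normalized tail sequences, we get $sc_0n^{1/q}\leq C(1+n\delta(s))$ for all $n$. With $n=\lceil(2C/(c_0s))^q\rceil$, this gives $\delta(s)\geq1/n$. So \eqref{EqDelta} implies \eqref{EqLower} for this $q$.

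(ii) We claim that there is $l\in\N$ so that
\[\lim_k\Theta(2^{-l}u_k)\leq2^{-l-1}\lim_k\Theta(u_k)\]
for all tail sequences in $B_X$ for which the limits exist. Iterating the claim gives (ii) with $r=1+1/l$.

Suppose that the claim fails for every $l$. For a sequence violating it, $\alpha=\lim_k\Theta(u_k)$ lies in $(0,1]$, so there is $n$ with $1/2\leq n\alpha\leq1$. Using $n$-fold sums, we find distant vectors $w_1,w_2,\ldots$ with $\Theta(w_l)\leq2$ and $\Theta(2^{-l}w_l)\geq2^{-l-2}$. Then $\|w_l\|\leq3C$, and convexity gives $\Theta(tw_l)\geq|t|/4$ for $|t|\geq2^{-l}$. So $\|\sum_lt_lw_l\|\leq1$ implies $\sum_l|t_l|\leq5$. Thus $X$ contains $\ell_1$, a contradiction.
\end{proof}

The next lemma is a simple case of the embedding of proper metric spaces by annuli (cf. \cite{BL}). Notice that every $\ell_q$-sum of countably many spaces $\ell_\infty^n$ is isometric to a subspace of $W_q$.

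\begin{lemma}\label{LemmaProper}
Let $(P,d)$ be a pseudometric space with base point $0$, whose bounded sets are totally bounded. For every $\eps>0$, there is $\gamma:P\to W_q$ with $\gamma(0)=0$ and
\[d(a,b)/8-2\eps\leq\|\gamma(a)-\gamma(b)\|\leq6d(a,b),\quad\text{for all }a,b\in P.\]
\end{lemma}

\begin{proof}
For $k\geq0$, let $F_k$ be a finite $\eps$-dense subset of $S_k=\{a\mid2^k\eps\leq d(a,0)<2^{k+1}\eps\}$. Let $\gamma=(\gamma_k)_k$, where
\[\gamma_k(a)=\big(\max\{2^{k-1}\eps-d(a,c),0\}\big)_{c\in F_k}\in\ell_\infty(F_k).\]
Each $\gamma_k$ is $1$-Lipschitz, and at most three of them are nonzero at any point. This gives the upper bound.

For the lower bound, we may assume that $d(a,0)\geq\max\{d(b,0),\eps\}$. Then $a\in S_k$ for some $k$, and $d(a,b)\leq2^{k+2}\eps$. A coordinate $c\in F_k$ with $d(a,c)\leq\eps$ shows that $\|\gamma_k(a)-\gamma_k(b)\|\geq\min\{2^{k-1}\eps,d(a,b)\}-2\eps$.
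\end{proof}

\begin{prop}\label{PropEmb}
If \eqref{EqLower} holds for $q\in(1,\infty)$, then $X$ has a w.s.c. strong embedding into $W_q$.
\end{prop}

\begin{proof}
\emph{Step 1: metrics from convex functions.} Let $M$ be the sum of any subfamily of $(M_i)_i$. For $s\in(0,1]$, let $|\cdot|_s$ be the Minkowski functional of $\{M\leq s^q\}$, which is a seminorm on $X$. Define
\[d_M(x)=\max\Big\{|x|_1,\ \sup_{0<s\leq1}s\min\{1,|x|_s\}\Big\}.\]
This function is even and subadditive, and it depends only on the coordinates on which $M$ depends. Also $d_M\leq d_\Theta$, and $d_M(x)\leq1$ whenever $|x|_1\leq1$, in particular on $B_X$. We need three more properties.
\begin{enumerate}[(a)]
\item $\min\{1,M(x)\}\leq d_M(x)^q$.
\item $d_M(\lambda x)\leq\lambda^{1/q}d_M(x)$, for $0<\lambda\leq1$.
\item If $0<\sigma<1$ and $d_M(x)>\sigma$, then $M(tx)>(t\sigma)^q$ for some $t\in[1,1/\sigma]$.
\end{enumerate}
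For (a), notice that $s^q<M(x)$ implies $|x|_s\geq1$. For (b), we use the convexity of $M$. If $s'=s\lambda^{-1/q}\leq1$, then $|\lambda x|_s\leq|x|_{s'}$. Otherwise, $s|\lambda x|_s\leq\lambda s^{1-q}|x|_1\leq\lambda^{1/q}|x|_1$. For (c), there is $s\in(\sigma,1]$ with $s|x|_s>\sigma$, and we take $t=s/\sigma$.

Let $(u_k)_k$ be a tail sequence in $B_X$ along which $d_\Theta$ and $\Theta$ converge, and let $0<\sigma<\lim_kd_\Theta(u_k)$. Choose $t_k$ by (c), and pass to a subsequence along which $t_k\to t$ and $\Theta(2tu_k)$ converges. Then $\lim_k\Theta(2tu_k)\geq(t\sigma)^q$, and $t\sigma\leq1$. By \eqref{EqLower} with $s=1/(2t)$, we get $\lim_k\Theta(u_k)\geq c2^{-q}\sigma^q$. So $\Lambda=d_\Theta^q$ satisfies the hypothesis of Lemma \ref{LemmaTransfer} with $K=2^q/c$.

\emph{Step 2: a metric on $X$.} Choose $(m_n)_n$ as in Lemma \ref{LemmaTransfer}, and also so that no $I_i$ meets both $[1,m_n]$ and $(m_{n+1},\infty)$. Let $(b_j)_j$ be given by Lemma \ref{LemmaDec}. Let $\bar M_0$ be the sum of the $M_i$ with $\min I_i\leq b_0$. For $j\geq1$, let $\bar M_j$ be the sum of those with $b_{j-1}<\min I_i\leq b_j$. Then $\bar M_0$ depends only on the coordinates in $[1,b_1]$, and $\bar M_j$ only on those in $(b_{j-1},b_{j+1}]$. Put
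\[d_j=d_{\bar M_j}\quad\text{and}\quad d(x)=\Big(\sum_{j\geq0}d_j(x)^q\Big)^{1/q}.\]

If $x$ is decomposed as in Lemma \ref{LemmaDec}, and $h_0=r_0=0$, then
\[d_j(x)\leq\sum_{l=j}^{j+2}\big(d_\Theta(h_l)+d_\Theta(r_l)\big).\]
By (b), $d_\Theta(r_l)^q\leq\|r_l\|$. So $d(x)\leq3(K+1)^{1/q}+3$. On $X_{\leq b_0}$ we have $d=d_0$. Being subadditive, $d$ is therefore bounded on bounded subsets of $X$. By (b), $d(x)\to0$ as $\|x\|\to0$.

Conversely, suppose that $d(x)\leq T$ with $T\geq1$. By (b), $d(x/T^q)\leq1$. The Minkowski functional of the closed set $\{\bar M_j\leq1\}$ is at most $d_j$, so $\bar M_j(x/T^q)\leq1$ for all $j$. Now (a) gives $\Theta(x/T^q)\leq1$, and hence $\|x\|\leq2CT^q$. Thus $d(x)\to\infty$ as $\|x\|\to\infty$. By subadditivity, $\inf_{\|x\|\geq t}d(x)>0$ for all $t>0$.

\emph{Step 3: the embedding.} Bounded sets for the pseudometric $d_j(x-y)$ are totally bounded. Indeed, the corresponding seminorm $|\cdot|_1$ has a kernel of finite codimension, $|x|_1\leq d_j(x)$, and $d_j(x)\leq|x|_1^{1/q}$ when $|x|_1\leq1$. Let $\gamma_j:X\to W_q$ be given by Lemma \ref{LemmaProper} for this pseudometric and $\eps=2^{-j}$. Define
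\[Sx=\big(2^{-i}e_i^*(x)/\|e_i^*\|\big)_i\in\ell_q\quad\text{and}\quad F(x)=(Sx,\gamma_0(x),\gamma_1(x),\ldots).\]
We regard $F$ as a map into $W_q$. Since $\|F(x)-F(y)\|\leq\|x-y\|+6d(x-y)$, it is uniformly continuous. Each component of $F$ sends weakly convergent sequences to norm convergent ones. As $F$ is bounded on bounded sets and $1<q<\infty$, it is w.s.c.

For every $J\geq0$, we have
\[\|F(x)-F(y)\|\geq\frac18\Big(\sum_{j\geq J}d_j(x-y)^q\Big)^{1/q}-2^{2-J}.\]
Taking $J=0$ shows that $F$ is a coarse embedding. Given $t>0$, let $\delta=\inf_{\|x\|\geq t}d(x)$ and fix $J$ with $2^{2-J}\leq\delta/32$. If $\|x-y\|\geq t$, then either $\|F(x)-F(y)\|\geq\delta/32$ or $(\sum_{j<J}d_j(x-y)^q)^{1/q}\geq\delta/2$. The last expression is a continuous function of finitely many coordinates of $x-y$ which vanishes at $0$. So, in the second case, $\|S(x-y)\|$ has a positive lower bound depending only on $t$. Hence $\rho_F(t)>0$.
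\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmM}]
As $W_q$ is reflexive and has property (M), (ii) implies (iii). Propositions \ref{PropRefl} and \ref{PropModular} show that (iii) implies (i). If (i) holds, Proposition \ref{PropModular} applied to the identity gives a modular on $X$. Lemma \ref{LemmaPower}(i) and Proposition \ref{PropEmb} then give (ii), together with the sufficiency in the last assertion. Since $W_q$ is $q$-asymptotically uniformly convex, the necessity of the $q$-co-Banach-Saks property is Corollary 1.4 of \cite{Br1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIdeal}]
For separable $X$, the space $\mathcal K(X)$ is an $M$-ideal in $\mathcal L(X)$ if and only if $X$ has property (M), does not contain $\ell_1$, and has the metric compact approximation property \cite{KW}. A separable reflexive space with the compact approximation property has the metric version in every equivalent norm \cite{CJ}. Now apply Theorem \ref{ThmM}.
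\end{proof}

\section{Embeddings into Hilbert space.}\label{SecHilbert}

Let $X$ be a reflexive space with a modular $\Theta$, and suppose that $X$ is isomorphically embedded in $L_0$. We keep $\|\cdot\|$ for the norm of $X$ and write $|E|$ for Lebesgue measure. The ball $B_X$ is bounded in measure, and there is $\eta\in(0,1)$ so that
\begin{equation}\label{EqEta}
|\{|x|\geq\eta\|x\|\}|\geq3\eta,\quad\text{for all }x\in X.
\end{equation}
Let $\varphi(t)=\min\{1,t^2\}$. The main point is that, along tail sequences and off a small set, $\Theta$ controls the integral of $\varphi$.

\begin{lemma}\label{LemmaDensity}
There are $K>0$ and a set $E$ with $|E|\geq1-\eta$ so that every tail sequence $(u_k)_k$ in $B_X$ satisfies
\[\limsup_k\Big(\int_E\varphi(u_k)-K\Theta(u_k)\Big)\leq0.\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of pairs $(\mu,\theta)\in L_\infty\times[0,1]$ such that $\varphi(u_k)\to\mu$ weak$^*$ and $\Theta(u_k)\to\theta$, for some tail sequence in $B_X$. Let $\mathcal C$ be the convex set of all finite sums
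\[\mu=\sum_i\lambda_i\mu_i,\quad\text{where }(\mu_i,\theta_i)\in\mathcal T,\ \ \lambda_i\geq0\ \text{ and }\ \sum_i\lambda_i\theta_i\leq1.\]
We first show that $\mathcal C$ is bounded in measure.

Fix $\mu$ as above and $T>0$. By repeating terms, we may assume that all $\lambda_i\leq1$. On an auxiliary probability space, take $\{0,1\}$-valued variables $\delta_i$ with $\E\delta_i=\lambda_i$ and symmetric signs $\eps_i$, all independent. Let $\Pr$ denote the product of this probability with Lebesgue measure.

We choose successively a late term $u_i$ of a tail sequence defining $(\mu_i,\theta_i)$. We make the $u_i$ distant and arrange that $\sum_i\lambda_i\Theta(u_i)\leq2$. Put $V=\sum_i\delta_i\varphi(u_i)$ and $\chi=\mu^{-2}1_{\{\mu>T\}}$. Since $(a-b)^2\leq a+b$ for $a,b\in[0,1]$,
\[\E\int\chi(V-\mu)^2\leq\sum_i\lambda_i\int\chi\,(\varphi(u_i)+\mu_i)+2\sum_{i<l}\lambda_i\lambda_l\int\chi\,(\varphi(u_i)-\mu_i)(\varphi(u_l)-\mu_l).\]
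By weak$^*$ convergence, the successive choices can make the second sum as small as we wish, and the first as close as we wish to $2\int\chi\mu\leq2/T$. So we may assume that the left side is at most $3/T$. It follows that
\[\Pr(\mu>T,\ V\leq T/2)\leq12/T.\]

Let $y=\sum_i\eps_i\delta_iu_i$. Then $\E\Theta(y)\leq2$, so $\E\|y\|\leq3C$ by \eqref{EqMod}. Hence, for all $t>0$,
\[\Pr(|y|>t)\leq\beta(t):=\frac{3C}{\sqrt t}+\sup_{x\in B_X}|\{|x|>\sqrt t\}|,\]
and $\beta(t)\to0$ as $t\to\infty$. We have $V\leq\sum_i\delta_iu_i^2$. So, with everything but the signs fixed, the Paley-Zygmund inequality shows that $y^2\geq V/2$ with probability at least $1/12$. Therefore $\Pr(V>T/2)\leq12\beta(\sqrt T/2)$, and
\[|\{\mu>T\}|\leq12/T+12\beta(\sqrt T/2).\]

Fix $T$ for which the right side is at most $\eta/2$. The set
\[\mathcal W=\Big\{v\in L_\infty\ \Big|\ 0\leq v\leq1,\ \int v\geq1-\eta/2\Big\}\]
is convex and weak$^*$ compact. For each $\mu\in\mathcal C$, the function $v=1_{\{\mu\leq T\}}$ lies in $\mathcal W$ and satisfies $\int v\mu\leq T$. By the minimax theorem, a single $v\in\mathcal W$ satisfies this inequality for all $\mu\in\mathcal C$. By homogeneity, $\int v\mu\leq T\theta$ for all $(\mu,\theta)\in\mathcal T$. Every tail sequence in $B_X$ has a subsequence defining an element of $\mathcal T$, so the lemma holds with $E=\{v\geq1/2\}$ and $K=2T$.
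\end{proof}

\begin{prop}\label{PropXp}
A reflexive space which has a modular and is isomorphic to a subspace of $L_0$ is isomorphic to a subspace of $X_p$, for some $p\in(1,2)$.
\end{prop}

\begin{proof}
\emph{Step 1: passing to $L_r$.} Replace each $x\in X$ by $1_Ex$, where $E$ is given by Lemma \ref{LemmaDensity}. Then \eqref{EqEta} holds with $2\eta$ on its right side. By Lemma \ref{LemmaPower}(ii), there are $r>1$ and $K\geq1$ so that
\begin{equation}\label{EqPhi}
\limsup_k\Big(\int\varphi(su_k)-Ks^r\Theta(u_k)\Big)\leq0,
\end{equation}
for all $s\in(0,1]$ and all tail sequences in $B_X$.

Let $s=(\eta^3/(3Kn))^{1/r}$, where $n$ is so large that $1/s\leq n/2$. By \eqref{EqPhi} and density, there is $m$ so that $\int\varphi(su)\leq2Ks^r$ for all $u\in B_{X_{>m}}$. For $u_1,\ldots,u_n$ in this ball and random signs $\eps_i$, Jensen's inequality gives
\[\E\int\varphi\Big(s\sum_i\eps_iu_i\Big)\leq\int\min\Big\{1,s^2\sum_iu_i^2\Big\}\leq\sum_i\int\varphi(su_i)<\eta^3.\]
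On the other hand, $\int\varphi(x)\geq\eta^3$ whenever $\|x\|\geq1$. So $\|\sum_i\eps_iu_i\|\leq n/2$ for some choice of signs. Thus $X_{>m}$ is $B$-convex, and by Pisier's theorem \cite{Pi}, $X$ has some type $r_0>1$.

By Nikishin's theorem (see \cite{Wo}, Section III.H), a continuous linear map from a space of type $r_0$ into $L_0$ is bounded into weak $L_{r_0}$ off a set of arbitrarily small measure. We discard one more set of measure at most $\eta$, and decrease $r$ so that $1<r<r_0$. The inclusion $X\subset L_r$ is now bounded, and \eqref{EqPhi} still holds. Fix $p\in(1,r)$. Since \eqref{EqEta} holds with $\eta$ on its right side, $\|\cdot\|_p$ is equivalent to the norm of $X$.

Write $\Phi=\Phi_p$. For all $L\in\N$ and $t\in\R$,
\[\Phi(t)\leq\min\{t^2,|t|^p\}\leq\sum_{l=0}^{L-1}2^{(l+1)p}\varphi(2^{-l}t)+2^{-L(r-p)}|t|^r.\]
Apply \eqref{EqPhi} with $s=2^{-l}$ and then let $L\to\infty$. As $p<r$, we see that $\Lambda(x)=\int\Phi(x)$ satisfies the hypothesis of Lemma \ref{LemmaTransfer}.

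\emph{Step 2: the operator.} Let $\E_\nu$ be the conditional expectation on the dyadic intervals of length $2^{-\nu}$. Choose $(m_n)_n$ as in Lemma \ref{LemmaTransfer}, alternately with an increasing sequence $(\sigma_n)_n$, so that
\[\|u-\E_{\sigma_n}u\|_p\leq2^{-n}\|u\|\ \text{ on }X_{\leq m_n}\quad\text{and}\quad\|\E_{\sigma_n}u\|_p\leq2^{-n}\|u\|\ \text{ on }X_{>m_{n+1}}.\]
This is possible because $X_{\leq m_n}$ is finite dimensional and $\E_{\sigma_n}$ has finite rank. Take $(k_j)_j$ and $(b_j)_j$ from Lemma \ref{LemmaDec}. Let $\nu_j=\sigma_{k_j}$, $Q_0=\E_{\nu_0}$, and $Q_j=\E_{\nu_j}-\E_{\nu_{j-1}}$ for $j\geq1$.

The function $Q_jx$ is constant on the dyadic intervals of length $2^{-\nu_j}$. Let $Ux$ be the sequence which lists the values of all the functions $Q_jx$ in distinct coordinates of $X_p$, using coordinates of weight $2^{-\nu_j}$ for $Q_jx$, and which is zero elsewhere. Then $U$ is linear and
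\[\sum_iw_i\Phi((Ux)_i)=\sum_j\int\Phi(Q_jx).\]
We show that $U$ is an isomorphic embedding of $X$ into $X_p$. The implied constants below do not depend on $x$ or $j$.

Decompose $x$ as in Lemma \ref{LemmaDec}, and let $v_l=h_l+r_l$ and $v_0=0$. Then $\|v_l\|\leq2$, and Lemma \ref{LemmaTransfer} gives $\sum_l\int\Phi(v_l)\lesssim1$. As $Q_j$ has finite rank, $Q_jx=\sum_lQ_jv_l$. Since $v_l$ is supported in $(b_{l-2},b_l]$, we have
\begin{align*}
\|Q_jv_l\|_p&\leq\|v_l-\E_{\nu_{j-1}}v_l\|_p\lesssim2^{-j}&&\text{if }l<j,\\
\|Q_jv_l\|_p&\leq2\|\E_{\nu_{l-3}}v_l\|_p\lesssim2^{-l}&&\text{if }l\geq j+3.
\end{align*}
So $Q_jx=Q_j(v_j+v_{j+1}+v_{j+2})+\xi_j$ with $\|\xi_j\|_p\lesssim(j+1)2^{-j}$. By Jensen's inequality and the properties of $\Phi$,
\[\sum_j\int\Phi(Q_jx)\lesssim\sum_l\int\Phi(v_l)+\sum_j\|\xi_j\|_p^p\lesssim1.\]
For $x\in X_{\leq b_0}$, we have $\|Q_jx\|_p\lesssim2^{-j}\|x\|$. Hence $U:X\to X_p$ is bounded.

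Finally, suppose that $\|Ux\|\leq1$. Let $f_j=(Q_jx)1_{\{|Q_jx|\leq1\}}$ and $g_j=Q_jx-f_j$. Then $\sum_j\|f_j\|_2^2\lesssim1$ and $\sum_j\|g_j\|_p^p\lesssim1$. Also $Q_jx=Q_jf_j+Q_jg_j$. By orthogonality and Burkholder's square function inequality,
\[\|x\|_p\leq\Big\|\sum_jQ_jf_j\Big\|_2+\Big\|\sum_jQ_jg_j\Big\|_p\lesssim\Big(\sum_j\|f_j\|_2^2\Big)^{1/2}+\Big(\sum_j\|g_j\|_p^p\Big)^{1/p}\lesssim1.\]
So $U$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHilbert}]
By \cite{AMM} and \cite{Ra}, coarse and uniform embeddability of $X$ into $\ell_2$ are both equivalent to linear embeddability into $L_0$. So (i) implies (ii) by Theorem \ref{ThmM}, and (ii) implies (iii) by Propositions \ref{PropModular} and \ref{PropXp}. Clearly (iv) implies (i).

It remains to embed $X_p$. Let $H=L_2((0,1),\tau^{-1-p}d\tau;\mathbb C)$, regarded as a real Hilbert space, and define $\gamma:\R\to H$ by $\gamma(t)(\tau)=e^{it\tau}-1$. Then
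\[\|\gamma(t)-\gamma(t')\|^2=2\int_0^1\big(1-\cos((t-t')\tau)\big)\tau^{-1-p}d\tau,\]
which is equivalent to $\Phi_p(t-t')$. Define $F:X_p\to\ell_2(H)$ by $F(a)=(w_n^{1/2}\gamma(a_n))_n$. Then $\|F(a)-F(a')\|^2$ is equivalent to $\sum_nw_n\Phi_p(a_n-a_n')$, and this sum lies between $\|a-a'\|$ and $\|a-a'\|^2$. So $F$ is a strong embedding. It is w.s.c., because it is bounded on bounded sets and each component is a continuous function of one coordinate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLp}]
Composing with the w.s.c. strong embedding $\ell_1\to\ell_2$ of \cite{Br1}, we may assume that $q>1$.

Suppose that $\ell_p(\ell_2)$ has a w.s.c. embedding into $W_q$. By Proposition \ref{PropModular}, it has a modular $\Theta$ with respect to its unit vectors $(e_{ij})$, where each row $(e_{ij})_j$ spans $\ell_2$. Let $t=n^{-1/2}$. Applying \eqref{EqMod} to sums of $n$ distant vectors from one row, we get, for every $i$,
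\[\liminf_j\Theta(te_{ij})\leq1/n\quad\text{and}\quad\limsup_j\Theta(3Cte_{ij})\geq2/n.\]
So we can choose $n$ distant vectors from different rows with $\Theta(te_{ij})\leq2/n$, and \eqref{EqMod} gives $tn^{1/p}\leq3C$. We can also choose them with $\Theta(3Cte_{ij})>1/n$, and \eqref{EqMod} gives $3Ctn^{1/p}>1$. Since $n$ is arbitrary, $p=2$, a contradiction. As $L_p$ contains $\ell_p(\ell_2)$ and $W_q$ contains $\ell_q$, this proves the last assertion.

For $p<2$, the space $X$ coarsely embeds into $\ell_2$, so (i) follows from Theorems \ref{ThmM} and \ref{ThmHilbert}. For $p>2$, a subspace of $L_p$ either contains $\ell_p(\ell_2)$ or embeds isomorphically into $\ell_p\oplus\ell_2$ \cite{HOS}. This gives the necessity in (ii). The sufficiency follows from the w.s.c. strong embedding $\ell_2\to\ell_p$ of \cite{Br1}.
\end{proof}

\section{Problems.}\label{SecProb}

Our theorems do not cover spaces containing $\ell_1$. The space $\ell_1$ itself has a w.s.c. strong embedding into $\ell_2$, so their statements would have to change.

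\begin{problem}
Which subspaces of $L_0$ containing $\ell_1$ have a w.s.c. embedding into $\ell_2$?
\end{problem}

For $q\neq2$, we have characterized embeddability into $W_q$, but not into $\ell_q$, where the finite dimensional structure also matters. Theorems \ref{ThmHilbert} and \ref{ThmM} answer the following question positively for $q=2$.

\begin{problem}
Let $q\in(1,\infty)$, and let $X$ be a reflexive space which coarsely embeds into $\ell_q$ and has a w.s.c. embedding into $W_q$. Must $X$ have a w.s.c. embedding into $\ell_q$?
\end{problem}

\begin{thebibliography}{BLPP}

\bibitem[AMM]{AMM} I. Aharoni, B. Maurey and B. S. Mityagin, \emph{Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces}, Israel J. Math. 52 (1985).

\bibitem[ACK]{ACK} G. Androulakis, C. D. Cazacu and N. J. Kalton, \emph{Twisted sums, Fenchel-Orlicz spaces and property (M)}, Houston J. Math. 24 (1998).

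\bibitem[BL]{BL} F. Baudier and G. Lancien, \emph{Tight embeddability of proper and stable metric spaces}, Anal. Geom. Metr. Spaces 3 (2015).

\bibitem[Be]{Be} B. Beauzamy, \emph{Banach-Saks properties and spreading models}, Math. Scand. 44 (1979).

\bibitem[Br1]{Br1} B. M. Braga, \emph{Nonlinear weakly sequentially continuous embeddings between Banach spaces}, arXiv:1710.07852.

\bibitem[Br2]{Br2} B. M. Braga, \emph{On asymptotically uniformly smoothness and nonlinear geometry of Banach spaces}, arXiv:1808.03254.

\bibitem[BLPP]{BLPP} B. M. Braga, G. Lancien, C. Petitjean and A. Proch\'azka, \emph{On Kalton's interlaced graphs and nonlinear embeddings into dual Banach spaces}, arXiv:1909.12132.

\bibitem[CJ]{CJ} C.-M. Cho and W. B. Johnson, \emph{A characterization of subspaces $X$ of $\ell_p$ for which $K(X)$ is an $M$-ideal in $L(X)$}, Proc. Amer. Math. Soc. 93 (1985).

\bibitem[HOS]{HOS} R. Haydon, E. Odell and Th. Schlumprecht, \emph{Small subspaces of $L_p$}, Ann. of Math. 173 (2011).

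\bibitem[JO]{JO} W. B. Johnson and E. Odell, \emph{Subspaces of $L_p$ which embed into $\ell_p$}, Compositio Math. 28 (1974).

\bibitem[JZ]{JZ} W. B. Johnson and M. Zippin, \emph{On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. 13 (1972).

\bibitem[K1]{K93} N. J. Kalton, \emph{$M$-ideals of compact operators}, Illinois J. Math. 37 (1993).

\bibitem[K2]{K07} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007).

\bibitem[KW]{KW} N. J. Kalton and D. Werner, \emph{Property (M), $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995).

\bibitem[P]{Pi} G. Pisier, \emph{Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$}, C. R. Acad. Sci. Paris 277 (1973).

\bibitem[Ra]{Ra} N. L. Randrianarivony, \emph{Characterization of quasi-Banach spaces which coarsely embed into a Hilbert space}, Proc. Amer. Math. Soc. 134 (2006).

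\bibitem[Ro]{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970).

\bibitem[W]{Wo} P. Wojtaszczyk, \emph{Banach spaces for analysts}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
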